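# All-microwave CZ gate with complete first-order erasure-error detection via a transmon coupler

Claude

*Autonomous unpublished manuscript*

## Abstract

The benefit of erasure detection is limited by the errors that escape it. Shirai *et al.* flagged 45(4)% of the two-qubit Clifford error of an all-microwave circuit by measuring its transmon coupler. We show theoretically that the same three-transmon circuit can make every first-order relaxation, heating, and dephasing error detectable, on the data transmons as well as on the coupler. Two qubits are stored in one parity sector of the $g$–$f$ levels. The static couplings and the drives conserve this sector, while each elementary error leaves it. In the dispersive model, we prove that the undetected error is quadratic in the decoherence rates for every waveform. The entangling gate is a two-segment pulse on the coupler. At equal dispersive shift and Rabi frequency, it is 2.1 times shorter than the earlier gate, apart from single-qubit rotations. With the published coherence of that coupler, its erasure fraction is at least 98.9% in the model. A perturbative estimate of drive-induced level mixing lowers this to about 98%. We also construct a mid-circuit check with one extra transmon and prove that it preserves the quadratic scaling.

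## I. Introduction

Quantum error-correcting codes tolerate errors at known locations, called erasures, far better than unheralded errors [1,2]. Two-qubit gates are therefore judged increasingly by the part of their error that goes undetected.

Shirai *et al.* [3] brought erasure detection to fixed-frequency transmons. Their transmon-induced phase (TIP) gate reaches 99.7(1)% fidelity in 140 ns, and a measurement of the coupler reveals 45(4)% of the two-qubit Clifford error. A later mediator-driven gate is also heralded on the mediator alone [4]. Dual-rail cavity gates detect more. Tsunoda *et al.* showed how to flag ancilla decay and dephasing [5]. Mehta *et al.* measured about 0.5% erasure with a residual error below 0.1% [6]. Karaev *et al.* predict an 88% erasure fraction and a residual error of $4\times10^{-4}$ for an all-microwave version [7]. Transmons encoded in $|g\rangle$ and $|f\rangle$ convert relaxation into erasure [2,8]. In bare, dual-rail, and $g$–$f$ qubits alike, however, pure dephasing of the storage element acts inside the computational space. The undetected error thus remains linear in the noise. General fault-tolerant constructions remove the linear term by using larger codes and additional control.

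In this work, we remove the linear term in the three-transmon circuit of Ref. [3], using only its static couplings and single-transmon drives. The coupler becomes part of the code and carries the parity of the two data transmons.

Several ingredients are known. Kapit's very small logical qubit stores one qubit in the $g$–$f$ levels of two transmons with an $XX$ stabilizer, and it admits error-transparent gates through driven couplers [9]. The Star code is related [10]. In the parity architecture, rotating a parity qubit produces a logical two-qubit gate [11]. Computing inside a sector conserved by the control Hamiltonian is the idea of encoded universality [12]. Our contribution is to show that the native Hamiltonian of the coupler circuit is already such a control for a code that detects all of its first-order decoherence. We also give an exact entangling pulse with the couplings left on, and a fault-tolerant check of parity and leakage that needs one readout. To our knowledge these results are new. All results are analytical; we report no experiment or simulation.

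Section II introduces the encoding and the error bound, and Sec. III estimates the couplings. Section IV constructs the CZ gate and compares it with the TIP gate. Section V treats the detection of the errors, and Sec. VI discusses the limitations. The appendices contain the remaining derivations.

## II. Parity-encoded gate

Two data transmons $Q_a$ and $Q_b$ are dispersively coupled to a coupler $Q_c$. We set $\hbar=1$ and label the dressed levels $g,e,f,h$. On each transmon, define

$$Z=|g\rangle\langle g|-|f\rangle\langle f|,\qquad X=|g\rangle\langle f|+|f\rangle\langle g|,\qquad Y=iXZ .$$

These operators vanish on the other levels, which we call leaked.

Each transmon is driven on its two-photon $g$–$f$ transition. As in the TIP gate, the drive is centered between the dispersively shifted resonances. We assume that it also tracks the ac Stark shift. The effective Hamiltonian on the unleaked levels is

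$$H(t)=\frac{\chi_a}{4}Z_aZ_c+\frac{\chi_b}{4}Z_bZ_c+\sum_{i=a,b,c}\frac{\Omega_i(t)}{2}X_i . \tag{1}$$

The $\Omega_i$ are real, and a $90^\circ$ shift of the carrier phase reverses their sign. In this model the drives do not act on leaked levels. Conjugation by $X_a$ or $X_b$ reverses the sign of the corresponding shift, so we take $\chi_a,\chi_b>0$.

Every term of Eq. (1) commutes with

$$S=X_aX_bX_c . \tag{2}$$

We use the four-dimensional eigenspace $S=+1$ as the computational subspace and denote its projector by $P$. The logical operators are

$$\bar Z_i=X_i,\qquad \bar X_i=Z_iZ_c\quad(i=a,b),\qquad \bar Z_a\bar Z_b=X_c . \tag{3}$$

The static couplings and the data drives thus act as single-qubit controls. The coupler drive acts as a two-qubit interaction.

We describe decoherence by a Lindblad equation. Each jump operator $L_v$ acts on one transmon and either is diagonal or changes the excitation number by one. This class contains all the processes in the error model of Ref. [3], including heating. The rates may be arbitrary.

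A jump that changes the excitation number takes $g$ or $f$ to a leaked level, so $PL_vP=0$. On the unleaked levels, a diagonal operator is a combination of $1$ and $Z_i$. Since $Z_i$ anticommutes with $S$, we have $PZ_iP=0$. Finally, $L_v^\dagger L_v$ is diagonal for both types. Hence

$$PL_vP=\lambda_vP,\qquad PL_v^\dagger L_vP=\mu_vP \tag{4}$$

for some scalars $\lambda_v$ and $\mu_v$. These are the error-detection conditions [13]. Because $H(t)$ conserves $P$, they hold at every instant of every gate.

Consider an operation of duration $T$ on any input in the computational subspace. Let $\psi_T$ be the projector onto the noiseless output and $\rho_T$ the actual output. The erasure probability and the undetected error are

$$p=1-\mathrm{Tr}[P\rho_T],\qquad \epsilon=\mathrm{Tr}[(P-\psi_T)\rho_T]. \tag{5}$$

Their sum is the infidelity. Define $\gamma=\sum_v(\mu_v-|\lambda_v|^2)$ and $\Lambda=\|\sum_vL_v^\dagger L_v\|$. Appendix A proves that, for all waveforms and all inputs,

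$$\boxed{\;\epsilon\le(\Lambda T)^2,\qquad |p-\gamma T|\le(\Lambda T)^2 .\;} \tag{6}$$

The erasure fraction $R=p/(p+\epsilon)$ therefore tends to one as the coherence improves at fixed ratios of the rates.

Reshaping the TIP pulse cannot achieve this. Let $\Delta_{gfeg}$ be the conditional frequency shift that powers that gate. For every coupler waveform in the TIP model, dephasing of $Q_a$ at rate $\Gamma_\phi^a$ leaves a first-order undetected error of at least $\pi\Gamma_\phi^a/(3\Delta_{gfeg})$ (Appendix A).

Three is also the smallest number of three-level transmons that suffices. With two, detecting the dephasing operators $|e\rangle\langle e|$ and $|f\rangle\langle f|$ of one transmon requires $P|k\rangle\langle k|P=\lambda_kP$ for $k=e,f$, and hence for $k=g$. At least one $\lambda_k$ is nonzero. The left side has rank at most three, so the code cannot hold two qubits.

## III. Device parameters

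The shift in Eq. (1) is $\chi_i=E_{ff}-E_{fg}-E_{gf}+E_{gg}$ for the pair $Q_i$–$Q_c$. Take Duffing oscillators with coupling $g_{ic}$, detuning $\Delta_{ic}=\omega_i-\omega_c$, and anharmonicities $\alpha_i$ and $\alpha_c$. Second-order perturbation theory gives

$$\frac{\chi_i}{g_{ic}^2}\approx\frac{6}{\Delta_{ic}+\alpha_i-2\alpha_c}-\frac{6}{\Delta_{ic}+2\alpha_i-\alpha_c}-\frac{2}{\Delta_{ic}+\alpha_i}+\frac{2}{\Delta_{ic}-\alpha_c}. \tag{7}$$

The parameters of Ref. [3] yield $|\chi_a|/2\pi\approx13$ MHz and $|\chi_b|/2\pi\approx12$ MHz. These values are only indicative, since they involve the $h$ levels. They are close to that device's $\Delta_{gfeg}/2\pi\approx10$ MHz, and we set all three shifts to 10 MHz for comparison.

The $f$-level coherence of the data transmons was not reported. We assign to all three transmons the values of the coupler, which is the least coherent: $T_1=42$, $T_{1f}=32$, $T_2=64$, and $T_{2f}=26$ µs. As in the CZ error model of Ref. [3], we omit heating from the numerical example. Appendix A then gives $\gamma=0.081\ \mu\mathrm{s}^{-1}$ and $\Lambda=0.134\ \mu\mathrm{s}^{-1}$.

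## IV. CZ-gate implementation

### A. Pulse construction

By Eq. (3), an instantaneous $\pi/2$ pulse on the coupler is a CZ gate up to logical $Z$ rotations. At finite amplitude, the static couplings act during the pulse. One phase reversal compensates for them exactly, in the manner of a composite pulse [14].

Set $\Omega_a=\Omega_b=0$. Apply $\Omega_c=+\Omega$ for a time $t_1$, followed by $\Omega_c=-\Omega$ for a time $t_2$. For fixed $Z_a$ and $Z_b$, the coupler evolves under $(\Omega_cX_c+\delta Z_c)/2$. The detuning $\delta$ takes the values $\pm\delta_+$ and $\pm\delta_-$, where $\delta_\pm=|\chi_a\pm\chi_b|/2$. Define

$$u=\frac{\Omega(t_1-t_2)}{2},\qquad v=\frac{\Omega(t_1+t_2)}{2},\qquad w=\sqrt{1+\delta^2/\Omega^2}.$$

The $g$–$f$ transition probability of the coupler is (Appendix B)

$$W_w(u,v)=\frac{\sin^2wu}{w^2}+\frac{w^2-1}{w^4}\,(\cos wu-\cos wv)^2 . \tag{8}$$

Suppose that $W=1/2$ at both $\delta_+$ and $\delta_-$. Each conditional propagator then has an Euler decomposition

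$$U(\delta)=e^{-i\phi Z_c/2}\,e^{-i\pi X_c/4}\,e^{-i\phi'Z_c/2}.$$

Since $U(-\delta)=X_cU(\delta)X_c$, the angles $\phi$ and $\phi'$ can be chosen odd under $(Z_a,Z_b)\to(-Z_a,-Z_b)$. Any odd function of two signs is linear in them. The full propagator is therefore

$$U=e^{-i(\phi_a\bar X_a+\phi_b\bar X_b)/2}\;e^{-i\pi\bar Z_a\bar Z_b/4}\;e^{-i(\phi'_a\bar X_a+\phi'_b\bar X_b)/2}. \tag{9}$$

This is exactly a CZ gate up to single-qubit rotations.

Appendix B proves that a solution exists for every ratio $\chi_a/\chi_b$ and every $\Omega\ge\delta_+$. Its duration $t_g=t_1+t_2$ satisfies

$$t_g\le\frac{2\pi}{\sqrt{\Omega^2+\delta_+^2}} . \tag{10}$$

For $\chi_a=\chi_b=\chi$, the solution is explicit. The condition at $\delta_-=0$ is met by $u=\pi/4$, that is, $t_1-t_2=\pi/(2\Omega)$. The condition at $\delta_+=\chi$ then gives

$$t_g=\frac{2}{w\Omega}\arccos\!\left[\cos\frac{\pi w}{4}-w\sqrt{\frac{w^2/2-\sin^2(\pi w/4)}{w^2-1}}\right], \tag{11}$$

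with $w^2=1+\chi^2/\Omega^2$. This formula also applies for $\Omega<\chi$, provided it is real and gives $t_2\ge0$.

At the Rabi frequency of the TIP gate, $\Omega=\sqrt3\chi/2$, we obtain $t_g=2.93/\chi$. The TIP gate takes $2\pi/\chi$. At $\Omega=2\chi$ we obtain $t_g=1.19/\chi$.

For single-qubit gates we set $\Omega_c=0$. The logical qubits then evolve independently under $\Omega_i\bar Z_i/2+\chi_i\bar X_i/4$. The settings $\Omega_i=\pm\chi_i/2$ give orthogonal rotation axes, so three segments produce any rotation. Full Rabi cycles, whose period can be tuned continuously, pad the two sequences to a common length. With strong pulses, any pair of single-qubit gates takes at most $2\pi/\min_i\chi_i$, because it needs an $\bar X$ angle of at most $\pi$.

The local rotations in Eq. (9) are not virtual. They must be merged into the neighboring single-qubit gates, which leaves this time bound unchanged. For our parameters the bound is 100 ns, the single-qubit Clifford time in Ref. [3]. Equation (6) covers these gates and idling as well.

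### B. Error budget

Equation (1), like the effective model of Ref. [3], neglects the mixing of levels by the drive. This mixing matters here, because it produces a small undetected error that is linear in the relaxation rate $\Gamma_1=1/T_1$. Leading-order perturbation theory (Appendix D) gives, for each driven transmon,

$$\epsilon_{\rm mix}\approx\frac{\sqrt2\,\Gamma_1}{|\alpha|}\int|\Omega(t)|\,dt . \tag{12}$$

This is an estimate and is not part of the bound in Eq. (6).

**Table I.** Analytical comparison for square pulses with all conditional shifts equal to $2\pi\times10$ MHz. The TIP row is evaluated from the error table of Ref. [3] (Appendix A). The other rows use Eqs. (6), (11), and (12).

| Gate | Rabi frequency | $t_g$ | $p$ | $\epsilon$ | $R$ | $\epsilon_{\rm mix}$ |
|---|---|---|---|---|---|---|
| TIP | $\sqrt3\chi/2$ | 100 ns | $1.1\times10^{-3}$ | $9.7\times10^{-4}$ | 53% | not evaluated |
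| This work | $\sqrt3\chi/2$ | 47 ns | $3.8\times10^{-3}$ | $\le3.9\times10^{-5}$ | $\ge98.9\%$ | $4.3\times10^{-5}$ |
| This work | $2\chi$ | 19 ns | $1.5\times10^{-3}$ | $\le6.5\times10^{-6}$ | $\ge99.5\%$ | $4.1\times10^{-5}$ |

Within the effective models, the undetected error falls by factors of at least about 25 and 150. Including $\epsilon_{\rm mix}$, the factors are about 12 and 20, and the erasure fractions are about 98% and 97%. The required drive amplitudes are about 44 and 67 MHz, compared with about 230 MHz in Ref. [3].

The price is a higher erasure rate per unit time, since each of the three transmons has half of its population in $f$. At equal Rabi frequency the total error exceeds that of the TIP gate. At $\Omega=2\chi$ it is lower.

## V. Complete erasure-error detection

### A. Detection at the end of a sequence

The logical state $|\bar0\bar0\rangle$ is the product state $|{+}{+}{+}\rangle$, where $|\pm\rangle=(|g\rangle\pm|f\rangle)/\sqrt2$. At the end of a sequence, we apply $\pi/2$ pulses and the three-state readout already used in Ref. [3]. This measures $X_a$, $X_b$, and $X_c$, and reveals any leakage. The first two results are the logical outcome. A run is flagged if a transmon has leaked or if the product of the three results is $-1$. Post-selected benchmarking can thus test Eq. (6) with no added hardware.

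### B. Mid-circuit detection

Error correction needs a check that preserves the logical state. Decoding and then measuring the coupler would expose the data to first-order errors again. We instead add a flag transmon $Q_d$, coupled only to $Q_c$ through $\chi_dZ_cZ_d/4$. It rests in $g$ during gates, where it only shifts the frequency of the coupler. The drive frame follows this shift.

In this subsection, pulses are treated as instantaneous. Static evolution and $X$ pulses conserve the total parity $S_4=SX_d$. They suffice to generate the following operations (Appendix C):

$$M=e^{-i\pi(Z_a+Z_b)Z_c/4},\qquad V=e^{-i\pi Y_cZ_d/8},\qquad K=e^{-i\pi(X_a+X_b+X_c+X_d)/4}.$$

We combine them into

$$G=(MVM^\dagger)(M^\dagger VM),\qquad F=KGK^\dagger G . \tag{13}$$

With $\theta=\pi(Z_a+Z_b)/2$, we have

$$M^{\pm1}Y_cM^{\mp1}=Y_c\cos\theta\mp X_c\sin\theta .$$

If no transmon has leaked, then $\sin\theta=0$ and $\cos\theta=-Z_aZ_b$. The two factors of $G$ are equal, and $G=e^{i\pi A/4}$ with $A=Z_aZ_bY_cZ_d$. If exactly one data transmon has leaked, then $\cos\theta=0$ and the two factors cancel. If $Q_c$ or $Q_d$ has leaked, then $V=1$ and again $G=1$.

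On the unleaked levels, $KAK^\dagger=(-i)^4S_4A=S_4A$, which commutes with $A$. Hence $F=e^{i\pi(1+S_4)A/4}$ on those levels, and altogether

$$F=\begin{cases} iA, & \text{no leakage and } S_4=+1,\\ 1, & \text{no leakage and } S_4=-1,\\ 1, & \text{exactly one transmon leaked.}\end{cases} \tag{14}$$

One round consists of five steps:

1. Apply any logical gates.
2. Rotate $Q_d$ from $|g\rangle$ to $|+\rangle$.
3. Apply $F$.
4. Apply $Z_aZ_bY_c$, using virtual $Z$ gates and one $\pi$ pulse.
5. Rotate $|-\rangle_d$ to $|g\rangle_d$ and measure $Q_d$. The round passes only if the result is $g$.

For a state in the computational subspace, $F$ flips the flag and step 4 undoes its action on the other transmons. The round then passes and leaves the logical state intact. A parity error or a single leaked transmon leaves the flag unflipped, so the round fails. Requiring a flip as evidence of no leakage follows the standard leakage-detection circuit [15].

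The check also tolerates its own faults. Any single error is harmless, or is flagged in the same round, or is flagged in the next round.

Quantitatively, let $\tau$ be the duration of a round and $q$ the largest misassignment probability of the flag readout. Let $\Lambda$ now include $Q_d$, and assume $2\Lambda\tau+q\le1$. Define $\epsilon_m$ by Eq. (5), using the unnormalized state in which all of $m$ rounds have passed. Appendix C proves that

$$\boxed{\;\epsilon_m\le\tfrac52\,m\,(2\Lambda\tau+q)^2 .\;} \tag{15}$$

The undetected error is thus second order in decoherence and readout error together, and it accumulates only linearly with the number of rounds.

## VI. Conclusion and discussion

Storing parity in the coupler turns the partial erasure detection of Ref. [3] into complete first-order detection within the dispersive model. The result covers data-transmon dephasing and holds throughout a universal gate set. The entangling pulse is also shorter and weaker than the TIP pulse.

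Modules can be connected without breaking the symmetry. Let a link transmon $Q_\ell$ couple to the couplers $Q_c$ and $Q_{c'}$ of two modules, and let $B=Y_aY_b$ and $B'$ be the corresponding logical Pauli operators. Conjugating $Y_cZ_\ell$ by $M$ and then by $\pi/2$ pulses gives $BZ_cZ_\ell$ up to a sign, and likewise $B'Z_{c'}Z_\ell$. Conjugate $BZ_cZ_\ell$ successively by $\pi/2$ rotations about $Z_cY_\ell$, $Z_{c'}Z_\ell$, and $B'Z_{c'}Z_\ell$. The result is $\pm BB'X_\ell$, which generates an entangling gate when $Q_\ell$ is in $|+\rangle$. Every step conserves $SS'X_\ell$. We have not analyzed an outer code, which must allow for a flag erasing both qubits of a module.

The main limitations are as follows.

- **Accuracy of the model.** Direct $f\to g$ decay and Eq. (12) restore a first-order term in a real device. Drive-amplitude errors and a residual $Z_aZ_b$ interaction conserve $S$ and go unflagged. The small $ZZ$ interaction measured in Ref. [3] refers to the $g$–$e$ levels and does not carry over. We have not studied frequency collisions involving higher levels.
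- **Pulse edges.** Real edges must be slow compared with $2/|\alpha|$, so they will lengthen the gates in Table I. Equation (6) holds for any real envelope, but the pulse parameters must be recalibrated.
- **Cost of the check.** The sequence $F$ needs $10\pi/\min_i\chi_i$ of static evolution, or 500 ns at 10 MHz. At the coherence of Ref. [3], about 5% of checks would be flagged, and the constant in Eq. (15) is too large to be informative. The echo pulses also contribute to Eq. (12), and their finite length causes coherent errors that we have not compensated.

Table I therefore compares analytical models of the gates alone, with ideal detection. It does not claim a measured advantage over Refs. [3,6,7]. The end-of-sequence test is suited to present devices, while repeated checks call for longer coherence or larger dispersive shifts.

## Appendix A: Error modeling

### 1. Derivation of Eq. (6)

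Let $\mathcal D\rho=\sum_v\big(L_v\rho L_v^\dagger-\tfrac12\{L_v^\dagger L_v,\rho\}\big)$. On Hermitian operators, the jump part and the anticommutator part each have induced trace norm at most $\Lambda$. Hence $\|\mathcal D\|\le2\Lambda$.

Let $\mathcal U$ and $\mathcal E$ be the noiseless and noisy propagators. Applying Duhamel's formula twice gives the exact identity

$$\rho_T=\psi_T+\int_0^T\!dt\;\mathcal U(T,t)\,\mathcal D\psi_t+r,$$

$$r=\int_0^T\!dt_2\int_0^{t_2}\!dt_1\;\mathcal E(T,t_2)\,\mathcal D\,\mathcal U(t_2,t_1)\,\mathcal D\psi_{t_1}.$$

The state $\psi_t$ lies in the computational subspace, so Eq. (4) gives $P(\mathcal D\psi_t)P=-\gamma\psi_t$. Since $H$ commutes with $P$,

$$P\rho_TP=(1-\gamma T)\psi_T+PrP .$$

The propagators contract the trace norm, so $\|r\|_1\le(2\Lambda T)^2/2$. The operator $r$ is Hermitian and traceless. Its trace against any projector is therefore at most $\|r\|_1/2\le(\Lambda T)^2$ in magnitude. Choosing the projectors $P-\psi_T$ and $P$ proves Eq. (6).

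The protection does not require Markovian dephasing. Add a term $\sum_i\beta_i(t)Z_i$ to $H$, with arbitrary $\beta_i(t)$, and let $\vartheta=\int_0^T\sum_i|\beta_i|\,dt$. The first-order correction to the state has $S=-1$, and the remainder has norm at most $\vartheta^2/2$. This noise alone therefore gives $\epsilon\le\vartheta^4/4$.

### 2. Numerical values

The jump operators of Ref. [3] are $\sqrt{\Gamma_1}|g\rangle\langle e|$, $\sqrt{\Gamma_{1f}}|e\rangle\langle f|$, $\sqrt{2\Gamma_\phi}|e\rangle\langle e|$, and $\sqrt{2\Gamma_{\phi f}}|f\rangle\langle f|$. Here $\Gamma_\phi=1/T_2-\Gamma_1/2$ and $\Gamma_{\phi f}=1/T_{2f}-\Gamma_{1f}/2$.

Adding a real constant to a Hermitian jump operator leaves $\mathcal D$ unchanged, so we subtract $1/2$ from each dephasing projector. For three identical transmons with $\Gamma_{1f}>\Gamma_1$,

$$\gamma=\tfrac32(\Gamma_{1f}+\Gamma_{\phi f}),\qquad \Lambda=3\left(\Gamma_{1f}+\tfrac12\Gamma_\phi+\tfrac12\Gamma_{\phi f}\right).$$

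For the TIP gate, $p$ is the leakage probability tabulated in Ref. [3], and $\epsilon$ is the tabulated infidelity minus $p$:

$$p/t_g=0.070\,\Gamma_1^a+0.164\,\Gamma_\phi^b+0.188\,\Gamma_{1f}^c+0.164\,\Gamma_{\phi f}^c,$$

$$\epsilon/t_g=0.293\,\Gamma_1^a+0.222\,\Gamma_1^b+0.333\,\Gamma_\phi^a+0.154\,\Gamma_\phi^b+0.070\,\Gamma_{\phi f}^c .$$

The published coherence times then give the first row of Table I. Reference [3] quotes a larger CZ erasure fraction, 75(4)%. It counts the whole infidelity of an input as detectable whenever that input can leak. With that convention, the undetected error at 100 ns is $5.8\times10^{-4}$.

### 3. Limit for reshaped TIP pulses

For any coupler waveform, the TIP Hamiltonian commutes with the $g$–$e$ Pauli $Z$ operator of $Q_a$. A phase flip of $Q_a$ therefore leaves no trace in the coupler. It contributes $\Gamma_\phi^at_g/3$ to the first-order error, averaged over the inputs used in Ref. [3].

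The Hamiltonians of $Q_b$ and $Q_c$ conditioned on the two states of $Q_a$ differ by an operator of spectral width $\Delta_{gfeg}$. The angle between the two conditional states thus grows at a rate of at most $\Delta_{gfeg}/2$. If $Q_b$ starts in an equal superposition, a CZ gate must take this angle from $0$ to $\pi/2$. Hence $t_g\ge\pi/\Delta_{gfeg}$, which gives the limit stated in Sec. II. For the device of Ref. [3], this one channel already contributes at least $1.4\times10^{-4}$.

## Appendix B: Derivation of Eqs. (8) and (10)

The two segments rotate the coupler by angles $\theta_j=w\Omega t_j$ about the axes $(\pm s,0,c)$, where $s=1/w$ and $c=\delta/(w\Omega)$. In the product of the two rotations, the coefficients of $X$ and $Y$ have magnitudes

$$\left|s\sin\frac{\theta_1-\theta_2}{2}\right|,\qquad \left|2sc\,\sin\frac{\theta_1}{2}\sin\frac{\theta_2}{2}\right| .$$

The sum of their squares is Eq. (8).

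Now let $w$ and $w'$ correspond to $\delta_+$ and $\delta_-$. For $\Omega\ge\delta_+$ we have $1\le w'<w\le\sqrt2$. Define $u_*$ by $\sin^2wu_*=w^2/2$ with $0<wu_*\le\pi/2$. On $[0,u_*]$, define the continuous function

$$C(u)=\cos wu-w\sqrt{\frac{w^2/2-\sin^2wu}{w^2-1}} .$$

It satisfies $C(u_*)\ge0$. Let $u_0\ge0$ be the smallest number such that $C\ge-1$ on $[u_0,u_*]$. On this interval, set $v(u)=w^{-1}\arccos C(u)$. Then $W_w=1/2$ and $u\le v\le\pi/w$ along the whole curve. We show that $W_{w'}-1/2$ has a zero on it.

At $u=u_*$ we have $v=u$. Since $\sin x/x$ decreases on $(0,\pi/2]$, it follows that $W_{w'}\ge W_w=1/2$.

At $u=u_0$ there are two cases.

*(i) $u_0=0$.* Here $W_w=4(w^2-1)w^{-4}\sin^4(wv/2)$. At fixed $v$, this expression is nondecreasing in $w$ as long as $w\le\sqrt2$ and $wv\le\pi$. Hence $W_{w'}\le1/2$.

*(ii) $u_0>0$.* Here $v=\pi/w$. Write $z=w^2-1$ and $x=wu_0$, and define

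$$Q(w)=\frac{\sin^2x}{w^2}+\frac{z(1+\cos x)^2}{w^4}.$$

Then $Q(w)=W_w=1/2$ and $W_{w'}\le Q(w')$.

At fixed $w$, $Q$ is concave in $\cos x\in[0,1]$ and exceeds $1/2$ at $\cos x=0$. Its value at $\cos x=1$ must therefore be at most $1/2$. This means $4z/(1+z)^2\le1/2$, so $z\le3-2\sqrt2<0.18$.

It follows that $\sin^2x<0.59$, $x<0.88$, and $\cos x>0.64$. These bounds persist as $w$ is lowered to $w'$ at fixed $u_0$. On that range,

$$w^6\frac{dQ}{dz}=w^2(x\sin x\cos x-\sin^2x)+(1-z)(1+\cos x)^2-zx\sin x\,(1+\cos x).$$

The three terms exceed $-0.70$, $2.19$, and $-0.32$, respectively, so the derivative is positive. Hence $W_{w'}\le Q(w')\le Q(w)=1/2$.

By the intermediate value theorem, some point on the curve has $W_w=W_{w'}=1/2$. At that point $t_{1,2}=(v\pm u)/\Omega\ge0$ and $t_g=2v/\Omega\le2\pi/(w\Omega)$. This proves Eq. (10).

## Appendix C: Mid-circuit check

### 1. Synthesis of $M$ and $V$

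We allow arbitrary diagonal couplings on the three links, including arbitrary shifts of the leaked levels. The static Hamiltonian then contains three types of terms: $Z_iZ_c$, terms with a single $Z$ operator, and terms with none.

A simultaneous $\pi$ pulse on all transmons halfway through an interval, undone at its end, cancels the terms with a single $Z$. Terms with no $Z$ give phases that depend only on which levels are leaked. These phases are irrelevant to Eq. (14).

Within each half, we flip an outer transmon $Q_i$ for a chosen fraction of the time. This sets the effective coefficient of $Z_iZ_c$ to any value in $[-\chi_i/4,\chi_i/4]$, independently for the three links.

With $\chi=\min_i\chi_i$, we thus obtain $M^{\pm1}$ in time $\pi/\chi$. We obtain $V$ in time $\pi/(2\chi)$, with $\pi/2$ coupler pulses converting $Z_c$ into $Y_c$. Equation (13) contains eight factors $M^{\pm1}$ and four factors $V$, for a total time of $10\pi/\chi$.

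### 2. Derivation of Eq. (15)

Let $\mathcal A$ be the completely positive, trace-nonincreasing map for running one round and passing. Write $\mathcal A=\mathcal A_0+\mathcal A_1+\mathcal A_2$, where $\mathcal A_0$ is the ideal map, $\mathcal A_1$ is first order in decoherence and misassignment, and $\mathcal A_2$ is the remainder.

Misassignment changes the measurement map by at most $q$ in norm. With $y=2\Lambda\tau+q$, the expansion of Appendix A gives

$$\|\mathcal A_1\|\le y,\qquad\|\mathcal A-\mathcal A_0\|\le y,\qquad\|\mathcal A_2\|\le y^2/2 .$$

Let $\mathcal O$ be the span of the states in which $Q_d$ is in $g$ and either $S=-1$ or exactly one of $Q_a,Q_b,Q_c$ is leaked. Let $\mathcal N$ be the span of the operators whose ket or bra lies in $\mathcal O$. The gates preserve $\mathcal O$, so Eq. (14) implies that $\mathcal A_0$ annihilates $\mathcal N$.

Now insert one operator $L_v$ or $L_v^\dagger L_v$ into an ideal round whose input lies in the computational subspace. The insertion is a linear combination of the following cases.

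- A scalar leaves the ideal output unchanged up to a factor.
- A change of excitation number leaves one transmon leaked. If it is $Q_d$, the round fails. Otherwise any passing component lies in $\mathcal O$.
- A $Z_i$ during step 1 is a scalar for $i=d$. For other $i$ it sets $S=-1$, and the round fails.
- A $Z_i$ during step 3 sets $S_4=-1$, which the rest of $F$ conserves. Passing requires $X_d=-1$, and hence $S=+1$ after $F$. Step 4 reverses $S$, so the passing component lies in $\mathcal O$.

Misassignment alone only reduces the weight of the ideal output. Therefore, for the ideal state $\psi_k$ after $k$ rounds,

$$\mathcal A_1\psi_k=-p_k\psi_{k+1}+n',\qquad n'\in\mathcal N .$$

Here $p_k$ is the first-order probability of failing or leaving the computational subspace. It satisfies $0\le p_k\le y$, and hence $\|n'\|_1\le2y$.

We claim that the state after $k$ passed rounds is $\rho_k=c_k\psi_k+n_k+r_k$, where

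$$0\le c_k\le1,\qquad n_k\in\mathcal N,\qquad\|n_k\|_1\le2y,\qquad\|r_k\|_1\le\tfrac52ky^2 .$$

The claim holds for $k=0$. Applying $\mathcal A$ and using $\mathcal A_0n_k=0$ gives $c_{k+1}=c_k(1-p_k)$, $n_{k+1}=c_kn'$, and

$$r_{k+1}=c_k\mathcal A_2\psi_k+(\mathcal A-\mathcal A_0)n_k+\mathcal Ar_k .$$

The norm of the last expression is at most $y^2/2+2y^2+\|r_k\|_1$, which completes the induction. The projector $P-\psi_m$ has zero trace against both $\psi_m$ and $n_m$. Hence $\epsilon_m\le\|r_m\|_1$, which is Eq. (15).

## Appendix D: Derivation of Eq. (12)

We work to leading order in the drive and use Duffing matrix elements. In the frame rotating at half the $g$–$f$ frequency, $g$ and $f$ are degenerate and $e$ lies at $D=|\alpha|/2$. A drive $E(\hat a+\hat a^\dagger)/2$ produces the dressed states

$$|\tilde g\rangle\approx|g\rangle-\eta|e\rangle,\qquad|\tilde f\rangle\approx|f\rangle-\sqrt2\,\eta|e\rangle+\frac{\eta}{\sqrt3}|h\rangle,\qquad\eta=\frac{E}{2D}.$$

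The two-photon Rabi frequency is $|\Omega|=2\sqrt2\,\eta^2D=\sqrt2E^2/|\alpha|$. This gives the drive amplitudes quoted in Sec. IV.

Take the relaxation operator to be $\sqrt{\Gamma_1}\,\hat a$. Within the dressed pair, $\hat a$ acts as $-\eta-\sqrt2\,\eta(X+iY)$. The scalar part is harmless. The $Y$ part anticommutes with $S$ and is flagged. The $X$ part is undetected and occurs at the rate $2\eta^2\Gamma_1=\sqrt2\,\Gamma_1|\Omega|/|\alpha|$. Integrating over the pulse gives Eq. (12).

Diagonal jump operators acquire an $X$ component only at order $\eta^2$, so they contribute at order $\eta^4$.
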